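# Poincaré duality in bivariant algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas and Thom proved that $kk_*(k,B)=KH_*(B)$. We compute $kk_*(A,B)$ for every smooth commutative algebra $A$ over an arbitrary commutative ring $k$ and every algebra $B$. The answer is the compactly supported homotopy K-theory of $\operatorname{Spec}A$ with coefficients in $B$. The computation extends to homologically smooth algebras finite over a finitely generated central subalgebra. Over a field of characteristic zero we deduce that every finitely generated commutative algebra is dualizable in $kk$.

## 1. Introduction

Let $k$ be a commutative unital ring. Algebras are associative central $k$-algebras, not necessarily unital, and $\otimes=\otimes_k$. Cortiñas and Thom [CT] constructed the universal excisive, homotopy invariant, $M_\infty$-stable homology theory of algebras. Its target is a triangulated category $kk=kk^k$.

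There are three versions of $kk$, according to whether extensions are required to split as sets, abelian groups or modules. They coincide over a field. We use the first, which is excisive for all extensions, and treat the other two in §8.

### Previous results

The main theorem of [CT, Theorem 8.2.1] is
$$kk_*(k,B)\cong KH_*(B),\tag{1}$$
where $KH$ is Weibel's homotopy K-theory [W1]. The theory has since been lifted to spectra [G] and stable $\infty$-categories [ER], and made equivariant [El].

The computations of $kk_*(A,-)$ in terms of $KH$ that I know of concern algebras $A$ in the thick subcategory generated by $k$ [CT, §8.3]. The principal examples are Leavitt path algebras of finite graphs. For these, Cortiñas and Montero computed $kk$ [CM], and Cortiñas [C] and Arnone [Ar] proved Poincaré duality theorems.

More is known for noncommutative motives. Tabuada expressed maps out of a smooth proper dg category in terms of $KH$ [Tab]. Efimov identified the K-homology of a smooth scheme having a smooth compactification with K-theory with proper supports, and sketched the case without one [Ef]. See also [Tan]. These results concern different categories, defined by localization sequences of stable categories, and they do not compute $kk$.

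### New results

The functor $\operatorname{Spec}C\mapsto KH(C\otimes B)$ satisfies Zariski descent. It therefore extends to a functor $KH(X;B)$ on quasi-compact separated $k$-schemes. For commutative unital $B$ this is $KH(X\times\operatorname{Spec}B)$. For closed $Z\subset X$, let $KH(X,Z;B)$ be the fibre of $KH(X;B)\to KH(Z;B)$.

**Theorem A.** *Let $k$ be any commutative ring and $U=\operatorname{Spec}A$ a smooth affine $k$-scheme. Let $X\subset\mathbb P^n_k$ be any finitely presented closed subscheme with $X\cap\mathbb A^n\cong U$, and let $Z$ be its intersection with the hyperplane at infinity. Then, naturally in the algebra $B$,*
$$kk_*(A,B)\cong KH_*(X,Z;B).$$

The compactification $X$ need not be smooth or flat, and no resolution of singularities is used. Theorem A follows from a noncommutative statement.

**Theorem B.** *Let $k$ be noetherian. Let $A$ be a flat unital algebra which is finite as a module over a finitely generated central subalgebra, and which has finite projective dimension over $A^{\rm op}\otimes A$. For the algebra $D$ and the class $\delta\in KH_0(D\otimes A)$ constructed in §6, the map*
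$$kk_*(A,B)\longrightarrow KH_*(D\otimes B),\qquad \psi\mapsto(D\otimes\psi)_*\delta,$$
*is an isomorphism for every algebra $B$. If $A$ is finite over $k$, one can take $D=A^{\rm op}$.*

Theorem B applies to Azumaya algebras over smooth affine schemes, and to crossed products $\mathcal O(U)\rtimes G$ with $U$ smooth affine and $|G|\in k^\times$. It also applies to finite-dimensional algebras of finite global dimension over a perfect field.

When $A$ is projective over $k$, both theorems hold in all three versions of $kk$ (§8). The case $A=k$ is (1), which is used in the proofs.

**Theorem C.** *Let $k$ be a field of characteristic zero. Every finitely generated commutative algebra $A$, possibly singular, is dualizable in $kk$. Thus there is an algebra $A^\vee$ with natural isomorphisms*
$$kk_*(A\otimes C,B)\cong kk_*(C,A^\vee\otimes B)$$
*for all algebras $B,C$. In particular $kk_*(A,B)\cong KH_*(A^\vee\otimes B)$. For smooth $A$ one has $A^\vee=D$.*

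We also prove that $kk$ is derived Morita invariant (Corollary 3.4).

**Examples.**

1. Let $X$ be a smooth projective connected curve over a field and $x\in X(k)$. Then $kk_0(\mathcal O(X\setminus x),k)\cong\operatorname{Pic}(X)$.
2. For squarefree $N>1$, we get $kk_0^{\mathbb Z}(\mathbb Z[1/N],\mathbb Z)\cong KH_0(N\mathbb Z)\cong(\mathbb Z/N)^\times/\{\pm1\}$.
3. Smoothness is needed in Theorem A. Over a field, the affine nodal cubic $A=k+t(t-1)k[t]$ is isomorphic to $k\oplus\Omega k$ in $kk$. So $kk_{-1}(A,k)=0$, whereas $KH_{-1}(X,Z;k)=\mathbb Z$ for its projective closure.

**Method.** We first attach a class in $kk(A,B)$ to any perfect complex over $B$ on which $A$ acts up to homotopy. This extends the construction for bimodules in [CT, §6.7]. We then describe compactly supported K-theory by complexes acyclic at infinity, as Atiyah, Bott and Shapiro did in topology. The algebra $A$ acts on such complexes, which gives a candidate inverse to the map in Theorem B. We check it using Jouanolou's torsor [J] and Beilinson's resolution of the diagonal [Be].

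## 2. Preliminaries

"Flat" means flat over the ground ring unless otherwise stated. Modules are right modules. A *homology functor* is a half exact, homotopy invariant, $M_\infty$-stable functor from algebras to abelian groups. We write $\Omega=t(t-1)\mathbb Z[t]$, and $\Sigma$ for Karoubi's suspension ring. Both are free abelian groups, and they induce mutually inverse shifts of $kk$.

Besides (1), we use the following facts from [CT].

**(K1)** Every excisive, homotopy invariant, $M_\infty$-stable theory with values in a triangulated category factors uniquely through $kk$. So does every homology functor [CT, 6.6.2, 6.6.6].

**(K2)** Nilpotent algebras are zero in $kk$. Sums of orthogonal homomorphisms give sums in $kk$, and the corner embeddings $B\to M_rB$ give the same isomorphism. An action of $A$ on a finitely generated projective $B$-module $Q$ gives a homomorphism $A\to M_rB$. Its class $\langle Q\rangle\in kk(A,B)$ is independent of choices and additive in direct sums [CT, §§5.1, 6.7, 7.2].

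**(K3)** Up to sign, every morphism $A\to B$ in $kk$ is a composite of homomorphisms and inverses of homomorphisms that are $kk$-equivalences. If $A$ and $B$ are flat, all algebras in this zigzag can be taken flat.

Indeed, by [CT, §6.1, 6.3.11] the morphism is represented by a homomorphism $f:J^mA\to G\otimes_{\mathbb Z}B$. Here $JA$ is the kernel of the universal extension, and $G$ is a ring with free additive group. The morphism is obtained from $\Sigma^mf$ using corner embeddings, subdivision maps and connecting maps. The connecting map of a surjection $g:C'\to C$ is the zigzag $\Omega C\to P_g\leftarrow\ker g$ through the mapping path algebra. All these constructions preserve flatness.

In particular, natural transformations of homology functors are natural for morphisms of $kk$.

**(K4)** Put $S=\Sigma\otimes_{\mathbb Z}\Omega$. There is an element $u\in K_0(S)$ such that multiplication by $u$ is a natural $kk$-equivalence $u_B:B\to SB$. For every ring $C$, the maps $K_0(S^mC)\to KH_0(S^mC)\cong KH_0(C)$ give
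$$\operatorname{colim}\big(K_0(C)\xrightarrow{u}K_0(SC)\xrightarrow{u}\cdots\big)\cong KH_0(C).$$

This is [CT, 8.1.1]. The transition map there is natural and additive, so it is multiplication by the image $u$ of $1\in K_0(\mathbb Z)$. It is built from the connecting maps of the cone and loop extensions, so $u$ generates $KH_0(S)\cong\mathbb Z$ and is invertible in $kk^{\mathbb Z}$.

Write $u=[p]-[p_0]$ with idempotents in $M_r(S^+)$, where $S^+=\mathbb Z\oplus S$. Then $u_B$ is described by the difference of the homomorphisms $b\mapsto p\otimes b$ and $b\mapsto p_0\otimes b$. Hence an additive natural transformation between split exact, matrix stable functors commutes with $u$. This also holds for functors defined only on flat algebras.

**Lemma 2.1.** *Let $k\to k'$ be a map of commutative rings and $C$ a $k'$-algebra. Then $C\otimes-$ induces a triangulated functor $kk^k\to kk^{k'}$. The functor $k'\otimes-$ is left adjoint to restriction of scalars.*

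*Proof.* For an ideal $N\subset B$, the map $C\otimes N\to\ker(C\otimes B\to C\otimes B/N)$ is onto. Its kernel has square zero, because multiplication in $C\otimes N$ factors through the action of $C\otimes B$. So it is a $kk$-equivalence, and (K1) applies. The unit and counit of the usual adjunction remain natural by (K3). ∎

By (K3), $\otimes$ is then a bifunctor on $kk$. The same square-zero argument shows that $I\otimes B\to IB$ is a $kk$-equivalence for every ideal $I\subset k$.

**Lemma 2.2.** *Every algebra $B$ is isomorphic in $kk$ to a flat algebra.*

*Proof.* Write $B=T/N$ with $T$ a free nonunital algebra. Since $T$ is contractible, $B\cong\Sigma N$ in $kk$. Choose a surjection $\mu:L\to N$ from a free left $(k\oplus T)$-module, and set $l\cdot l'=\mu(l)l'$. This makes $L$ an algebra and $\mu$ a homomorphism with square-zero kernel. Hence $B\cong\Sigma L$, which is free over $k$. ∎

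## 3. The class of a perfect complex

**Lemma 3.1.** *Let $e$ be an idempotent in a unital algebra $T$, and put $C=eTe$. Suppose that $Te$ and $eT$ are finitely generated as right and left $C$-modules respectively. Then $C\to TeT$ is a $kk$-equivalence.*

*Proof.* A *pair* $(V,W)$ consists of a right $C$-module, a left $C$-module and a bimodule map $W\otimes V\to C$. The pairing makes $V\otimes_CW$ an algebra. An *isometry* of pairs, meaning two module maps preserving the pairing, induces an algebra homomorphism.

Any two isometries $(f_0,g_0),(f_1,g_1):(V,W)\to(V',W')$ induce the same morphism in $kk$. To see this, consider
$$v\mapsto\big((1-t^2)f_0v,\ tf_1v\big),\qquad w\mapsto\big((1-t^2)g_0w,\ (2t-t^3)g_1w\big).$$
These maps preserve the pairing, since $(1-t^2)^2+t(2t-t^3)=1$. They give a homotopy in $M_2(V'\otimes_CW')$ between the two homomorphisms, placed in opposite corners. This is the rotation of [CT, §3.4].

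Choose generators $v_1,\dots,v_r$ of $Te$ and $w_1,\dots,w_r$ of $eT$, with $v_1=w_1=e$. Let $(V,W)$ be the pair of free modules of rank $r$ with pairing matrix $b=(w_iv_j)$. There are isometries
$$(C,C)\to(V,W)\to(C,C)^{\oplus r}\to(V,W)^{\oplus r}.$$
The first and third use the first basis vectors, and the second is $(v,w)\mapsto(v,wb)$. Both composites of two consecutive arrows agree in $kk$ with corner embeddings. So all three arrows are $kk$-equivalences.

Finally, $(x_{ij})\mapsto\sum v_ix_{ij}w_j$ is a surjective homomorphism $V\otimes_CW\to TeT$. An element $x$ of its kernel satisfies $bxb=0$, so the kernel has cube zero. ∎

Let $B$ be unital. For a perfect complex $E$, let $\mathcal E(E)$ be its endomorphism algebra in the derived category. For a bounded complex $P$ of finitely generated projective modules, let $\mathcal Z(P)$ be the algebra of chain endomorphisms. It surjects onto $\mathcal E(P)$ and acts on each term $P^i$.

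Let $C_i$ be the complex $B\xrightarrow{1}B$ in degrees $i,i+1$. Call $P$ *padded* if it lies in an interval $[a,b]$ of degrees and has $\bigoplus_{a\le i<b}C_i$ as a direct summand. Every perfect complex has a padded representative.

**Lemma 3.2.** *If $P$ is padded, then $\mathcal Z(P)\to\mathcal E(P)$ is a split epimorphism in $kk$. The class $\sum_i(-1)^i\langle P^i\rangle\in kk(\mathcal Z(P),B)$ factors through a unique class $\chi_P\in kk(\mathcal E(P),B)$.*

*Proof.* Put $T=\mathcal Z(P)$, and let $e\in T$ be the projection onto $\bigoplus C_i$.

Chain maps $C_i\to P$ correspond to elements $v\in P^i$. Chain maps $P\to C_i$ correspond to functionals $w$ on $P^{i+1}$. Their composite is $dh+hd$, where $h=vw$. Thus $TeT$ is the ideal of null-homotopic maps.

The same description shows that $Te$ and $eT$ are finitely generated over the diagonal subalgebra $B^{b-a}\subset eTe$. The algebra $eTe$ is triangular, so it is the sum of this subalgebra and a nilpotent ideal. By Lemma 3.1 there is a distinguished triangle
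$$B^{b-a}\to\mathcal Z(P)\to\mathcal E(P)\to\Sigma B^{b-a}.$$

Compose the first arrow with $(\langle P^i\rangle)_i:\mathcal Z(P)\to B^{b-a+1}$. The result is the integer matrix sending the basis vector $\epsilon_i$ to $\epsilon_i+\epsilon_{i+1}$. This matrix has a left inverse, so the triangle splits. It is also killed by the alternating sum, which gives $\chi_P$. ∎

Suppose a padded complex $P$ is a direct summand of a padded complex $P'$. By uniqueness, $\chi_{P'}$ restricts to $\chi_P$.

If $P$ and $P'$ both represent $E$, pad $P\oplus P'$. The resulting complex has endomorphism algebra $M_2\mathcal E(E)$, whose two corner embeddings agree in $kk$. Therefore $\chi_P=\chi_{P'}$. We obtain a well-defined class $\chi_E\in kk(\mathcal E(E),B)$, compatible with passage to direct summands.

A *homotopy action* of $A$ on $E$ is a homomorphism $\rho:A\to\mathcal E(E)$. Put
$$\chi(E)=\chi_E\circ\rho\in kk(A,B).$$
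In particular this defines $\chi(M)$ for a complex $M$ of $A$–$B$-bimodules which is perfect over $B$.

**Proposition 3.3.**

1. *The class $\chi(E)$ is additive in direct sums and changes sign under shift. For a strict action on a bounded complex $P$ of finitely generated projectives, $\chi(P)=\sum(-1)^i\langle P^i\rangle$.*
2. *For a unital homomorphism $f:B\to B'$ we have $\chi(E\otimes^L_BB')=f\circ\chi(E)$. For a unital $k'$-algebra $C$ we have $\chi(E\otimes_B^L(C\otimes B))=C\otimes\chi(E)$ in $kk^{k'}(C\otimes A,C\otimes B)$.*
3. *If $f:M\to N$ is a map of complexes of bimodules, both perfect over $B$, then $\chi(\operatorname{Cone}f)=\chi(N)-\chi(M)$.*
4. *If $M$ is a complex of $B$–$B'$-bimodules, perfect over $B'$, then $\chi(E\otimes_B^LM)=\chi(M)\circ\chi(E)$.*

*Proof.* Part 1 follows from the construction and (K2).

For parts 2 and 4 it suffices to take $A=\mathcal E(P)$, with $P$ a padded representative of $E$. We may then precompose with the split epimorphism of Lemma 3.2, which stays split after tensoring with $C$. So we may assume that $A=\mathcal Z(P)$ acts strictly. Part 2 now follows from part 1.

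For part 3, apply part 2 and homotopy invariance to the complex of $A$–$B[t]$-bimodules $\operatorname{Cone}(tf:M[t]\to N[t])$. Its derived specializations at $0$ and $1$ are $N\oplus M[1]$ and $\operatorname{Cone}f$.

For part 4, filter $P\otimes_BM$ by the brutal truncations of $P$. Part 3 gives
$$\chi(P\otimes_BM)=\sum(-1)^i\chi(P^i\otimes_BM).$$
Write $P^i$ as a summand of $B^r$. Then $\chi(P^i\otimes_BM)$ is the composite
$$A\to M_rB\to M_r\mathcal E(M)=\mathcal E(M^{\oplus r})\xrightarrow{\chi_{M^{\oplus r}}}B'.$$
Since $\chi_{M^{\oplus r}}$ restricts to $\chi_M$ on a corner, this composite is $\chi(M)\circ\langle P^i\rangle$. ∎

**Corollary 3.4.** *Unital algebras over a field $k$ whose derived categories are $k$-linearly triangle equivalent are isomorphic in $kk$.*

*Proof.* By Rickard [R] there are mutually inverse two-sided tilting complexes. Their classes are mutually inverse by Proposition 3.3(4). ∎

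## 4. A recognition principle

Let $\Lambda$ be a commutative unital ring and $I\subset\Lambda$ an invertible ideal. The complement of $V(I)$ is an affine scheme $\operatorname{Spec}\Lambda^\circ$. Write $E^\circ=E\otimes_\Lambda\Lambda^\circ$.

For a perfect complex $E$ over a unital $\Lambda$-algebra $C$, the following conditions are equivalent:

- $E\otimes^L_CC/IC=0$;
- $E\to E^\circ$ is a quasi-isomorphism;
- the scalar action $\Lambda\to\mathcal E(E)$ extends to $\Lambda^\circ$, necessarily uniquely.

To check this, work locally on $\operatorname{Spec}\Lambda$ and assume $I=(s)$. The last two conditions both say that $s$ is an automorphism of $E$, and they imply the first. Conversely, the cohomology of $\operatorname{Cone}(s:C\to C)$ consists of $C/sC$-modules. So the first condition gives $\operatorname{Cone}(s:E\to E)=0$.

Let $\mathcal V(C)$ be the triangulated category of such complexes. Each $E\in\mathcal V(C)$ has a class $\chi(E)\in kk^\Lambda(\Lambda^\circ,C)$. The functor $H(C)=KH_0(IC)$ is a homology functor on $\Lambda$-algebras, and $H(\Lambda^\circ)=KH_0(\Lambda^\circ)$ contains the class $1$. Define
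$$[E]=H(\chi(E))(1)\in KH_0(IC).\tag{2}$$

Now suppose that $\Lambda$ is a $k$-algebra, and fix a unital $\Lambda$-algebra $R$. Put $D=IR$ and
$$F(B)=H(R\otimes B)\cong KH_0(D\otimes B).$$

Let $T$ be a homology functor on $k$-algebras. An *invariant with values in $T$* assigns an element $\theta(E)\in T(B)$ to each flat unital $B$ and each $E\in\mathcal V(R\otimes B)$. It must respect isomorphisms, be additive in direct sums, and commute with base change along unital maps $B\to B'$. By Proposition 3.3, $E\mapsto[E]$ is an invariant with values in $F$. We show that it is universal.

**Proposition 4.1.** *For every invariant $\theta$ with values in $T$, there is a unique additive natural transformation $\alpha:F\to T$ on flat algebras such that $\alpha[E]=\theta(E)$ for all $E$.*

*Proof.* In Steps 1–4, $B$ is flat and unital, $C=R\otimes B$ and $\mathfrak a=IC$.

*Step 1: $\theta$ is additive in triangles.* For $f:E\to E'$, the complex $\operatorname{Cone}(tf)$ belongs to $\mathcal V(C[t])$. Hence $\theta(\operatorname{Cone}f)=\theta(E')+\theta(E[1])$. Taking $f=1$ gives $\theta(E[1])=-\theta(E)$.

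*Step 2: two-term complexes of projectives generate $\mathcal V(C)$ as a triangulated category.* Let $P\in\mathcal V(C)$ be a complex of finitely generated projectives in degrees $[a,b]$, with $b-a\ge2$. It is contractible modulo $\mathfrak a$, so there is $h:P^b\to P^{b-1}$ with $dh\equiv1\pmod{\mathfrak a}$.

The complex $P^b\xrightarrow{dh}P^b$, placed in degrees $b-1,b$, belongs to $\mathcal V(C)$ and maps to $P$ by $(h,1)$. After cancelling the identity of $P^b$, the cone of this map lies in degrees $[a,b-1]$. Now use induction on $b-a$.

*Step 3: passage to $K_0$.* We use Bass's description of $K_0(\mathfrak a)\cong K_0(C\to C/\mathfrak a)$ [W2, §II.2]. The generators are triples $(P,\sigma,P')$, where $P,P'$ are finitely generated projective and $\sigma$ is an isomorphism between their reductions modulo $\mathfrak a$. The relations are additivity in exact sequences and under composition of isomorphisms.

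Lift $\sigma$ to obtain a complex $P\to P'$ in degrees $-1,0$, which belongs to $\mathcal V(C)$. Two lifts are joined by a linear homotopy, so they have the same value under $\theta$. Step 1 verifies both relations. Since $K_0(D\otimes B)\cong K_0(\mathfrak a)$ by nilinvariance, we obtain a natural homomorphism
$$\theta_0:K_0(D\otimes B)\to T(B).$$

*Step 4: for $\theta=[-]$, the map $\theta_0$ is the canonical map $K_0(\mathfrak a)\to KH_0(\mathfrak a)$.* Every element of $K_0(\mathfrak a)$ has the form $[p]-[p_0]$, with $p\in M_r(\mathbb Z\oplus\mathfrak a)$ idempotent and $p_0$ its scalar part. The associated complex is the base change of
$$E'=\big(p_0C'^r\xrightarrow{\,p\,}pC'^r\big),\qquad C'=\Lambda\oplus\mathfrak a.$$
This complex is acyclic modulo $\mathfrak a$, and $\mathfrak a^2\subset I\mathfrak a\subset IC'$. So $E'\in\mathcal V(C')$.

The base change of $E'$ along $C'\to\Lambda$ is zero. Hence $[E']$ lies in the summand $KH_0(I\mathfrak a)$ of $KH_0(IC')$. By nilinvariance this summand maps isomorphically onto $KH_0(\mathfrak a)\subset KH_0(C')$. Apply Proposition 3.3(1) to the strict scalar action of $\Lambda$. It shows that the image of $[E']$ in $KH_0(C')$ is $[p]-[p_0]$, as required.

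*Step 5: passage to $KH_0$.* Extend $\theta_0$ to nonunital flat algebras using $k\oplus B$ and split exactness. By (K4) it commutes with $u$, so it induces
$$\alpha:F(B)=\operatorname{colim}_mK_0(D\otimes S^mB)\to\operatorname{colim}_mT(S^mB)=T(B).$$
Step 4 gives $\alpha[E]=\theta(E)$ for two-term complexes. Steps 1 and 2 extend this to all $E$.

Conversely, any transformation with this property must restrict to $\theta_0$ and commute with $u$. This proves uniqueness. ∎

**Corollary 4.2.** *Let $A$ be flat and unital, and let $\Delta\in\mathcal V(R\otimes A)$. Define $\beta:kk(A,B)\to F(B)$ by $\beta(\psi)=F(\psi)[\Delta]$. Suppose there is an invariant $\theta$ with values in $kk(A,-)$ such that*
$$\theta(\Delta)=1_A\qquad\text{and}\qquad\beta(\theta(E))=[E]\ \text{ for all }E.$$
*Then $\beta$ gives an isomorphism $kk_*(A,B)\cong KH_*(D\otimes B)$ for every $B$.*

*Proof.* Let $\alpha$ correspond to $\theta$. Uniqueness in Proposition 4.1 gives $\beta\alpha=1$ on flat algebras. For flat $B$, naturality along the zigzag of (K3) gives
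$$\alpha\beta(\psi)=\psi\circ\alpha[\Delta]=\psi.$$
Lemma 2.2 extends bijectivity to all $B$. Replacing $B$ by its shifts gives all degrees. ∎

## 5. Open subschemes and Jouanolou's torsor

**Proposition 5.1.** *For every $\Lambda$-algebra $C$, the map $\psi\mapsto H(\psi)(1)$ is an isomorphism $kk_*^\Lambda(\Lambda^\circ,C)\cong KH_*(IC)$.*

*Proof.* Apply Corollary 4.2 with $k=R=\Lambda$, $A=\Delta=\Lambda^\circ$ and $\theta=\chi$. The first hypothesis is clear, and the second is definition (2). ∎

**Proposition 5.2 (Zariski descent).** *Let $I_0,\dots,I_n$ be invertible ideals with sum $\Lambda$. For $\nu\subset\{0,\dots,n\}$, put $I_\nu=\prod_{i\in\nu}I_i$ and let $\operatorname{Spec}\Lambda_\nu$ be the complement of $V(I_\nu)$. Then $\Lambda$ lies in the triangulated subcategory of $kk^\Lambda$ generated by the $\Lambda_\nu$ with $\nu\neq\emptyset$.*

*Proof.* In this proof the ground ring is $\Lambda$. Let $N_i$ be the fibre of $\Lambda\to\Lambda_{\{i\}}$, and let $N=N_0\otimes\dots\otimes N_n$. The cone of $N\to\Lambda$ lies in the stated subcategory, by the octahedral axiom. So it suffices to show that $N=0$.

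For $i\notin\nu$, Proposition 5.1 identifies restriction along $\Lambda_\nu\to\Lambda_{\nu\cup\{i\}}$ with the map
$$KH_*(I_\nu I_iC)\to KH_*(I_\nu C).$$
If $C=I_iC'$, this map is bijective, because the quotient algebra has square zero. Thus $kk_*(\Lambda_\nu\otimes N_i,I_iC')=0$. Since $N$ is built by triangles from the objects $\Lambda_\nu\otimes N_i$, we get $kk_*(N,I_iC')=0$ for all $i$ and all $C'$.

Every algebra $C$ is filtered by the ideals $(I_0+\dots+I_i)C$, and the successive quotients have the form $I_iC'$. Hence $kk_*(N,C)=0$ for all $C$, and $N=0$. ∎

Return to the ground ring $k$. Let $Y=\operatorname{Spec}\Lambda$ be the scheme of idempotent $(n+1)\times(n+1)$ matrices of rank one. Taking the image defines Jouanolou's torsor $q:Y\to\mathbb P=\mathbb P^n_k$.

Let $\mathbb A=\operatorname{Spec}O$, with $O=k[x_1,\dots,x_n]$, be the standard affine cell. Let $I\subset\Lambda$ define the inverse image of the divisor at infinity. We need four properties.

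**(J1)** The map $q$ is a torsor under a vector bundle, and $\Lambda^\circ\cong O[y_1,\dots,y_n]$.

**(J2)** The projections $p_1,p_2:Y\times_{\mathbb P}Y\to Y$ are homotopic over $\mathbb P$. A homotopy is $h(e,e',t)=(1-t)e+te'$, since $ee'=e'$ and $e'e=e$.

**(J3)** The diagonal of $\mathbb P\times\mathbb P$ has a finite resolution $\mathcal K_\bullet$ with $\mathcal K_0=\mathcal O\boxtimes\mathcal O$. Each $\mathcal K_i$ is a finite sum of vector bundles $\mathcal W\boxtimes\mathcal L$, with $\mathcal W$ trivial on $\mathbb A$. We take Beilinson's resolution $\mathcal K_i=\Omega^i_{\mathbb P}(i)\boxtimes\mathcal O(-i)$. Write $W,L$ for the projective $\Lambda$-modules given by $q^*\mathcal W,q^*\mathcal L$.

**(J4)** There is a class $\pi\in kk(\Lambda,k)$ with $\pi\langle\Lambda\rangle=1$, and $\pi\langle L\rangle=0$ whenever $\mathcal L$ occurs in $\mathcal K_i$ with $i>0$.

*Proof of (J4).* Apply Proposition 5.2 to the coordinate hyperplanes and restrict scalars to $k$. For $\nu\ne\emptyset$, the scheme $\operatorname{Spec}\Lambda_\nu$ is a product of copies of $\mathbb A^1$ and $\mathbb G_m$. By homotopy invariance and the equivalence $B[t^{\pm1}]\cong B\oplus\Sigma B$ [CT, 7.3.1], it follows that $\Lambda$ lies in the triangulated subcategory generated by $k$.

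The bundles $q^*\mathcal O(-i)$, $0\le i\le n$, define a morphism $k^{n+1}\to\Lambda$ in $kk$. It induces an isomorphism on $KH_*$, by homotopy invariance, descent and the projective bundle formula for $KH$. By (1), its cone is right orthogonal to all shifts of $k$. The cone also lies in the subcategory they generate, so it is zero. Take $\pi$ to be the zeroth component of the inverse. ∎

Taking products of these data gives (J1)–(J4) for any finite product $\mathbb P$ of projective spaces.

## 6. Proofs of Theorems B and A

Let $k$ and $A$ be as in Theorem B. Choose a product $\mathbb P$ of projective spaces and a central homomorphism $O\to A$ making $A$ a finite $O$-module. Choose a coherent sheaf $\mathcal A$ of $\mathcal O_{\mathbb P}$-algebras extending $A$.

Such a sheaf exists. Take a coherent subsheaf $\mathcal N$ of the direct image of $A$ on $\mathbb P$ that restricts to $A$. Then $\mathcal N\mathcal N\subset\mathcal N(m\infty)$ for some $m$, and $\mathcal O\cdot1+\mathcal N(-m\infty)$ is a subalgebra.

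Define
$$R=\Gamma(Y,q^*\mathcal A^{\rm op}),\qquad D=IR,\qquad\Delta=\Lambda^\circ\otimes_OA.$$
Then $R^\circ=\Lambda^\circ\otimes_OA^{\rm op}\cong A^{\rm op}[y]$. Left and right multiplication make $\Delta\cong A[y]$ a right $R^\circ\otimes A$-module.

We will check that $\Delta\in\mathcal V(R\otimes A)$, put $\delta=[\Delta]$, and apply Corollary 4.2. If $A$ is finite over $k$, the choice $\mathbb P=\mathbb P^0$ gives $I=\Lambda=k$ and $D=A^{\rm op}$.

### Step 1. The diagonal is perfect

The ring $R\otimes A$ is a finite algebra over the noetherian commutative ring $\Lambda\otimes O$. The map $\Lambda\otimes O\to\Lambda^\circ$ is onto, because $Y\times_{\mathbb P}\mathbb A$ is closed in $Y\times\mathbb A$. Hence $\Delta$ is a finitely generated module over the noetherian ring $R\otimes A$.

By hypothesis, $\Delta$ has finite projective dimension over $R^\circ\otimes A\cong(A^{\rm op}\otimes A)[y]$. This ring is flat over $R\otimes A$. So $\Delta$ has finite flat dimension over $R\otimes A$, and is perfect. Since $\Delta=\Delta^\circ$, it belongs to $\mathcal V(R\otimes A)$.

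### Step 2. The invariant $\theta$

Let $B$ be flat and unital, and let $E\in\mathcal V(R\otimes B)$ be a bounded complex of finitely generated projectives. Then $E^\circ$ is a complex of $A$–$(\Lambda\otimes B)$-bimodules. Its terms are summands of finite sums of copies of $A[y]\otimes B$, so they are flat over each of $k$, $A$ and $B$.

We claim that $E^\circ\simeq E$ is perfect over $\Lambda\otimes B$.

First, $R$ has a resolution by finitely generated free $\Lambda$-modules, and this stays exact after tensoring with $B$. Hence $E$ is pseudo-coherent over $\Lambda\otimes B$.

Second, the Koszul resolution $O\otimes\bigwedge^\bullet k^n\otimes A\to A$ shows that $A$ has finite flat dimension over $O$. Hence $R^\circ\otimes B$ has finite flat dimension over $\Lambda\otimes B$, and $E^\circ$ has finite Tor-amplitude.

A pseudo-coherent complex of finite Tor-amplitude is perfect, which proves the claim. We may therefore define
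$$\theta(E)=(\pi\otimes B)\circ\chi(E^\circ)\in kk(A,B),$$
where $\chi(E^\circ)\in kk(A,\Lambda\otimes B)$ is the class of this complex of bimodules. Proposition 3.3 and the flatness of its terms over $B$ show that $\theta$ is an invariant.

### Step 3. $\theta(\Delta)=1_A$

Pull back $\mathcal K_\bullet$ along the flat map $\mathbb A\times Y\to\mathbb P\times\mathbb P$. This resolves $\Lambda^\circ$ by sums of modules $O\otimes L$. All these modules, including $\Lambda^\circ$, are flat over $O$.

Tensoring over $O$ with $A$ therefore resolves the $A$–$(\Lambda\otimes A)$-bimodule $\Delta$ by sums of bimodules $L\otimes A$. The degree-zero term is $\Lambda\otimes A$. By Proposition 3.3(1), $\chi(\Delta)$ is the corresponding alternating sum of the classes $\langle L\rangle\otimes A$. Now (J4) gives $\theta(\Delta)=1_A$.

### Step 4. $\beta(\theta(E))=[E]$

We first record how bimodules act on $F$. Let $B_1,B_2$ be flat and unital. Let $M$ be a bounded complex of $B_1$–$B_2$-bimodules, perfect over $B_2$, with terms flat over $B_1$. Then, for a bounded complex $E_1\in\mathcal V(R\otimes B_1)$,
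$$F(\chi(M))[E_1]=[E_1\otimes_{B_1}M].\tag{3}$$
Indeed, Proposition 3.3(2) gives $R\otimes\chi(M)=\chi(R\otimes M)$ in $kk^\Lambda$. Then apply Proposition 3.3(4) over the ground ring $\Lambda$, and use (2). The flatness assumptions ensure that the ordinary tensor products here are derived.

Let $Y_2=Y\times_{\mathbb P}Y=\operatorname{Spec}\Lambda_2$, and let $R_2$ be the algebra of sections of the pullback of $\mathcal A^{\rm op}$ to $Y_2$. Regard $R_2$-modules as $R\otimes\Lambda$-modules, with $R$ acting through $p_1$ and $\Lambda$ through $p_2$.

Pulling back $\mathcal K_\bullet$ to $Y\times Y$ gives a resolution $K_\bullet\to\Lambda_2$ by sums of modules $W\otimes L$. All its terms, and $\Lambda_2$, are flat over the first copy of $\Lambda$. So it stays exact after tensoring with any module over that copy. In particular, $R_2\otimes B'$ is perfect over $R\otimes\Lambda\otimes B'$ for every unital $B'$.

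It follows that
$$p_1^*E,\ p_2^*E\in\mathcal V(R\otimes\Lambda\otimes B),\qquad h^*E\in\mathcal V(R\otimes\Lambda\otimes B[t]).$$
The condition at infinity holds because $p_1,p_2,h$ are maps over $\mathbb P$ and the divisor is pulled back from $\mathbb P$. Specializing $h^*E$ at $t=0,1$ gives
$$[p_1^*E]=[p_2^*E]\quad\text{in }F(\Lambda\otimes B).\tag{4}$$

As complexes of $R\otimes\Lambda\otimes B$-modules,
$$\Delta\otimes_AE^\circ=\Lambda^\circ\otimes_OE^\circ=(p_2^*E)^\circ\simeq p_2^*E.$$
Hence (3) and (4) yield
$$\beta(\theta(E))=F(\pi\otimes B)[p_2^*E]=F(\pi\otimes B)[p_1^*E].$$

Finally, $p_1^*E=E\otimes_\Lambda\Lambda_2$ is resolved by the complexes $E\otimes_\Lambda K_i$. So $[p_1^*E]$ is an alternating sum of classes
$$[(E\otimes_\Lambda W)\otimes L]=F(\langle L\rangle\otimes B)[E\otimes_\Lambda W],$$
where we used (3) again. By (J4), $F(\pi\otimes B)$ kills every term with $i>0$ and sends the term with $i=0$ to $[E]$.

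Corollary 4.2 now proves Theorem B. ∎

### Proof of Theorem A

The data descend to a noetherian subring $k_0\subset k$, with $A=k\otimes_{k_0}A_0$ and $A_0$ smooth over $k_0$. Lemma 2.1 gives $kk^k_*(A,B)=kk^{k_0}_*(A_0,B)$, and $KH(X,Z;B)$ is also unchanged. So we may assume that $k$ is noetherian.

A smooth algebra is flat and its diagonal is a regular immersion. Theorem B therefore applies, with $\mathcal A=\mathcal O_X$. Here $\operatorname{Spec}R=q^{-1}X$ and $\operatorname{Spec}R/D=q^{-1}Z$. Excision and nilinvariance give
$$KH(D\otimes B)\simeq KH(q^{-1}X,q^{-1}Z;B).$$
By (J1), homotopy invariance and Zariski descent, the right side is $KH(X,Z;B)$. ∎

## 7. Singular varieties: proof of Theorem C

**Proposition 7.1 (descent for blow-ups).** *Let $k$ be noetherian and $s\in k$. Let $X\subset\mathbb P^n_k$ be a closed subscheme whose restriction over $k[1/s]$ is a section $(s^m:a_1:\dots:a_n)$, with $a_i\in k$. Put $C=\mathcal O(q^{-1}X)$. Then $sk\to sC$ is a $kk$-equivalence.*

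*Proof.* We use the following observation twice. Suppose $C_1\to C_2$ is a surjection of finitely generated commutative unital algebras that becomes bijective after inverting $s$. Its kernel is killed by a power of $s$. Hence $sC_1\to sC_2$ is onto with nilpotent kernel, and is a $kk$-equivalence.

Comparing two choices of $X$ through their intersection, we may assume that $X$ is defined by the equations $s^mx_i=a_ix_0$. Let $K$ be the Koszul complex of these equations on $Y$. The ideal of $q^{-1}X$ acts null-homotopically on $K$, so $C$ has a homotopy action on $K$. Put
$$\tau=\pi\circ\chi(K)\in kk(C,k),$$
and let $\iota:k\to C$ be the unit. The terms of $K$ are $q^*\mathcal O(-i)^{\binom ni}$, so (J4) gives $\tau\iota=1$.

Let $i_1,i_2:C\to C\otimes C$ be the two inclusions. Then
$$(C\otimes\tau)i_1=1_C,\qquad(C\otimes\tau)i_2=\iota\tau.$$
By (J2), $i_1$ and $i_2$ become homotopic after composing with the surjection
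$$C\otimes C\to\mathcal O(q^{-1}X\times_Xq^{-1}X).$$
This surjection becomes bijective after inverting $s$. By the observation, the endofunctor $B\mapsto sB\cong sk\otimes B$ of $kk$ identifies $i_1$ and $i_2$. It therefore takes $\iota$ and $\tau$ to mutually inverse morphisms. ∎

Now let $k$ be a field of characteristic zero. By [ER], $kk$ is the homotopy category of a stable $\infty$-category. The latter is the localization at the $kk$-equivalences of a category of fibrant objects whose fibrations are the surjections of algebras.

Tensoring with an algebra preserves $kk$-equivalences, surjections and pullbacks. So this localization is symmetric monoidal, with tensor product exact in each variable. In particular, dualizable objects form a triangulated subcategory of $kk$.

Let $\mathcal S\subset kk$ be the triangulated subcategory generated by smooth commutative unital algebras. It is closed under tensor products.

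*Step 1: every finitely generated commutative algebra $A$ lies in $\mathcal S$.* We may assume that $A$ is unital and reduced, and use induction on its dimension. Choose a nonzerodivisor $s$ with $A[1/s]$ smooth. Then $A/sA\in\mathcal S$ by induction.

By Hironaka [Hi], there is an ideal containing a power of $s$ whose blow-up $X$ is smooth, and such that the reduced inverse image of $V(s)$ is a simple normal crossings divisor. Apply Proposition 7.1 over the ground ring $A$ and restrict scalars. This gives $sA\cong sC$ in $kk$, where $C$ is smooth and $(C/sC)_{\rm red}$ is the coordinate ring of a simple normal crossings divisor.

The coordinate ring of such a divisor lies in $\mathcal S$, by induction on the number of smooth divisors composing it. Indeed, write it as $V_1\cup V'$ with $V_1$ smooth. The surjections $\mathcal O(V_1\cup V')\to\mathcal O(V')$ and $\mathcal O(V_1)\to\mathcal O(V_1\cap V')$ have the same kernel.

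Hence $sC$, $sA$ and $A$ lie in $\mathcal S$.

*Step 2: every smooth $A$ is dualizable.* Let $D_A,\delta_A$ be as in §6, with $\mathcal A=\mathcal O_X$ for a projective closure $X$. The algebra $D_A$ is an ideal in a finitely generated commutative algebra, so $D_A\in\mathcal S$. By (1), regard $\delta_A$ as a morphism $k\to D_A\otimes A$. It defines
$$\gamma:kk_*(A\otimes C,B)\to kk_*(C,D_A\otimes B),\qquad\psi\mapsto(D_A\otimes\psi)(\delta_A\otimes C).$$

Suppose first that $C$ is smooth, and use the product of the chosen data for $A\otimes C$. Then
$$D_{A\otimes C}=D_A\otimes D_C,\qquad\Delta_{A\otimes C}=\Delta_A\otimes\Delta_C.$$
Parts 2 and 4 of Proposition 3.3 give $\chi(\Delta_A\otimes\Delta_C)=\chi(\Delta_A)\otimes\chi(\Delta_C)$ over the ground ring $\Lambda_A\otimes\Lambda_C$. The ideal at infinity is $I_A\otimes I_C$, so (2) gives $\delta_{A\otimes C}=\delta_A\otimes\delta_C$.

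Thus $\gamma$, followed by the isomorphism of Theorem B for $C$, is the isomorphism of Theorem B for $A\otimes C$, up to permuting factors. Hence $\gamma$ is bijective for smooth $C$. By exactness it is bijective for all $C\in\mathcal S$.

Take $C=D_A$, and let $\varepsilon:A\otimes D_A\to k$ satisfy $\gamma(\varepsilon)=1_{D_A}$. This equation is one triangle identity for $(\delta_A,\varepsilon)$. It implies that $(\varepsilon\otimes A)(A\otimes\delta_A)$ and $1_A$ have the same image under $\gamma$ for $C=k$, which gives the other. So $A$ is dualizable, with dual $D_A$.

All objects of $\mathcal S$ are therefore dualizable, and Theorem C follows from Step 1. ∎

## 8. The other versions of $kk$

**Proposition 8.1.** *If $A$ is projective as a $k$-module, then the three versions of $kk_*(A,B)$ agree for every $B$.*

*Proof.* Let $kk'$ be the version for linearly split extensions. It suffices to prove that $kk'(A,-)$ is half exact for all extensions. It then factors through each of the other versions by (K1), and Yoneda's lemma gives inverses to the comparison maps.

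Let $f:B\to C$ be onto with kernel $N$, and let $\iota:N\to P_f$ be the inclusion in the mapping path algebra. By the mapping path triangle, it suffices to show that every morphism $A\to P_f$ in $kk'$ factors through $\iota$.

There is an extension
$$\Omega N\to tB[t]\to P_f,\qquad b\mapsto(fb(t),b(1)).$$
It maps to the loop extension of $P_f$ by $b\mapsto\big(z\mapsto(fb(zt),b(z))\big)$, inducing $\Omega\iota$ on kernels.

Let $g:A'\to P_f$ be a homomorphism with $A'$ projective over $k$. The pullback of the extension along $g$ splits linearly. Naturality of connecting maps shows that $\Omega g$ factors through $\Omega\iota$ in $kk'$. Hence $g$ factors through $\iota$.

A general morphism is represented by a homomorphism $J^mA\to G\otimes_{\mathbb Z}P_f$, as in (K3). Here $J^mA$ is projective over $k$, and $G\otimes_{\mathbb Z}-$ is naturally isomorphic to $\Omega^m$ in $kk'$. Apply the preceding argument to $G\otimes_{\mathbb Z}f$. ∎

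Projectivity cannot be omitted. Over $\mathbb Z$ we have $kk'(\mathbb Z[1/5],\mathbb Z)=0$, because in this version $J^m\mathbb Z[1/5]$ is $5$-divisible and $G$ is a free abelian group. By Theorem A, the group in the version for all extensions is $\mathbb Z/2$.
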